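\documentclass[journal,12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\sB}{\mathsf{B}}

\begin{document}

\title{Real-Time Energy Transfer at No Rate Cost: Exact Thresholds and Exponents for Noisy Channels with Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A receiver powered by the signal it decodes needs energy to arrive steadily. Subblock, sliding-window and finite-battery constraints enforce this, and each is expected to reduce the information rate. We show that on a noisy channel with feedback these constraints can cost no rate at all, and we determine when. For every binary-input channel we give an exact criterion, valid at every subblock length, window length and battery size. One scheme is optimal for all of them. If any finite battery achieves the unconstrained capacity, then so does a battery that holds the energy of one symbol. For an arbitrary discrete memoryless channel we find a single-letter threshold $B^*$ on the energy consumed per symbol. Below it a finite battery loses nothing, and above it every finite battery loses rate. Between $B^*$ and the mean energy of the capacity-achieving input, the loss is exponentially small in the battery size or window length, and under a mild regularity condition we determine both exponents exactly. To attain the threshold and the exponents, the receiver need only report the composition of each received subblock, so the feedback rate can be arbitrarily small.
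\end{abstract}

\section{Introduction}

Passive tags, implants and small sensors often draw their power from the waveform that brings them data. The information theory of this arrangement began with Varshney's capacity-energy function \cite{V08}, for which each codeword must deliver a prescribed energy on average. An average guarantee does not protect a small battery, because a run of weak symbols can empty it. Tandon, Motani and Varshney \cite{TMV16} therefore asked what it costs to deliver energy \emph{in real time}. They constrained the energy of every subblock, introduced constant subblock-composition codes (CSCCs), and related the subblock length to the battery size. On a binary symmetric channel (BSC), the rate penalty of their codes is positive at every subblock length.

There is a simple reason to expect a penalty from any code. To reach capacity, the channel output must look independent and identically distributed (i.i.d.). If the rows of the channel matrix are linearly independent and there is no feedback, the input must then look i.i.d.\ too. An i.i.d.\ input that uses weak symbols eventually produces a run of them long enough to drain any battery.

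This paper shows that feedback breaks the argument. With feedback, the input need only look random \emph{given the past outputs}. Noise hides the battery level from the decoder, so the transmitter can react to that level without disturbing the law of the output. The output can be exactly i.i.d.\ while the input obeys a hard constraint for every message and every noise realization. For example, on a BSC with crossover probability $0.1$ the full capacity is achievable with inputs that never repeat a bit four times in a row. We determine how far this effect reaches.

\subsection{Our Contribution}

Call a constraint \emph{free} if the feedback capacity under it equals the unconstrained capacity.

For binary-input channels, we give a capacity-achieving scheme in which every $n$ consecutive inputs contain between $\lfloor nB_-\rfloor$ and $\lceil nB_+\rceil$ ones, for explicit constants $B_\pm$ (Sec.~\ref{sec:weights}). Neither bound can be improved, for any $n$, without losing rate. This identifies all free subblock, sliding-window and battery constraints (Sec.~\ref{sec:free}).

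For an arbitrary discrete memoryless channel (DMC), we introduce a single-letter function $\sB(\gamma)$. Its value at $\gamma=\infty$ is the threshold $B^*$. Its inverse is the exponent of the rate loss in the battery size, and a Legendre-type transform of it is the exponent in the subblock or window length (Sec.~\ref{sec:main}). The codes that attain these limits adapt the composition of each subblock to a hidden energy level (Sec.~\ref{sec:codes}). We also reduce $B^*$ to a one-parameter family of linear programs (Sec.~\ref{sec:compute}).

For channels with linearly independent rows, we show that feedback is necessary, and that no comparable effect occurs once the average energy constraint itself reduces capacity (Sec.~\ref{sec:limits}).

\subsection{Related Work}

Work following \cite{TMV16} has mostly concerned noiseless channels or bounds. The noiseless outage-constrained rates of runlength, sliding-window and subblock codes are compared in \cite{TMV18}. Skip-sliding window codes, with some bounds for noisy channels, appear in \cite{WTVM}. Encoders for two-sided weight constraints are given in \cite{NCI}. The battery constraint has the same form as the $(\sigma,\rho)$ constraint on a transmitter, for which Jog and Anantharam \cite{JA} gave a multi-letter formula and bounds on the Gaussian channel. With random energy arrivals at the transmitter, the finite-battery Gaussian capacity is known within a constant gap \cite{SNO}. The capacity of the noiseless binary channel with a unit battery is computable \cite{SSP}, and feedback can increase the capacity of a battery-limited channel \cite{SOP}.

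The closest exact results are the feedback capacities of particular runlength constraints: the $(1,\infty)$ constraint on erasure and binary channels \cite{SPK16,SPK18}, and the $(0,k)$ constraint on the erasure channel \cite{PSP}. We know of no earlier characterization of the free constraints or of the exponents.

Our binary scheme is a variant of posterior matching \cite{Horstein,SF}. Cyclic shifts of the message point were used, at random and for another purpose, in \cite{LE}. The BSCs for which $1/B_-$ is an integer appear in Schalkwijk's work on feedback strategies \cite{Schalkwijk}. Our key identity is a one-sided form of the known conjugacy between certain two-slope circle maps and rotations \cite{Bosh}. The idea of holding the posterior law of a hidden state fixed is that of the invariant input distributions of \cite{SPP}. The general construction also borrows Loynes's time reversal \cite{Loynes}, and the converse uses the change of measure familiar from feedback error exponents \cite{Har}.

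\section{System Model}

\subsection{Energy Constraints and Feedback Codes}

We use the receiver model of \cite{TMV16} and add feedback. The channel is a DMC $W:\cX\to\cY$ with capacity $C>0$, and every output symbol is reachable. Logarithms are natural. Sending $x$ delivers energy $b(x)\ge0$. The receiver consumes $B$ per symbol, where $0<B<b_{\max}=\max_x b(x)$. Its battery has size $E_{max}$, starts full, and evolves as
\[
E(i+1)=\min\{E_{max},\,E(i)+b(X_i)-B\}.
\]
An outage occurs if this quantity is negative. Unrolling the recursion shows that there is no outage if and only if
\begin{equation}\label{eq:battery}
\sum_{i\in I}\bigl(b(X_i)-B\bigr)\ge -E_{max}\quad\text{for every interval } I .
\end{equation}
We call \eqref{eq:battery} the \emph{battery constraint}. The \emph{subblock constraint} requires $\sum_{i\in I}b(X_i)\ge LB$ for $I=\{(j-1)L+1,\dots,jL\}$, $j\ge1$. The \emph{sliding-window constraint} requires the same for every interval of length $L$.

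A feedback code chooses $X_i$ as a function of the message and $Y_1^{i-1}$. It must meet the constraint with probability one for every message. Capacity is the supremum of rates achievable with vanishing average error probability. We write $C_{FB}(B,E_{max})$ for the capacity under \eqref{eq:battery}, and $C^L_{FB}(B)$ for the capacity under either of the other two constraints. All are at most $C$, since feedback does not increase the capacity of a DMC.

Let $Q$ be the unique capacity-achieving output distribution, and let $\cX_0$ be the set of inputs used by at least one capacity-achieving input distribution. Put
\[
\ell(x,y)=\frac{W(y|x)}{Q(y)},\qquad \sigma(x)=C-D\bigl(W(\cdot|x)\,\|\,Q\bigr).
\]
Then $Q>0$, $\sigma\ge0$, and $\sigma=0$ on $\cX_0$ \cite[Sec.~4.5]{Gallager}. The channel is \emph{regular} if $\sigma>0$ outside $\cX_0$. In particular, it is regular if some capacity-achieving input has full support, as for all binary-input and all symmetric channels. Let
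\[
\bar B=\max\{\E_P[b(X)]: P\text{ achieves capacity}\}.
\]
For $B>\bar B$, even an average energy constraint reduces capacity. For $B<\bar B$, any loss is due to the real-time requirement alone.

\subsection{Two Basic Bounds}

A \emph{strategy} is a rule $X_i=f_i(U,Y_1^{i-1})$, $i\ge1$, driven by a random seed $U$ that is independent of the channel noise.

\begin{lemma}\label{lem:ach}
Let a strategy meet the constraint with probability one. Suppose the past outputs determine whether each channel use is a \emph{data use} or a \emph{refill use}. In a data use, $X_i\in\cX_0$ and $Y_i$ has law $Q$ given $Y_1^{i-1}$. In a refill use, $X_i$ is a fixed symbol. If the fraction of data uses almost surely has lower limit at least $\alpha$, then the constrained capacity is at least $\alpha C$.
\end{lemma}
\begin{IEEEproof}
The information density $\imath_n=\log[P(Y_1^n|U)/P(Y_1^n)]$ is the sum of $\log\ell(X_i,Y_i)$ over the data uses. These terms are bounded, and each has conditional mean $C$ given $(U,Y_1^{i-1})$. The martingale strong law gives $\liminf\imath_n/n\ge\alpha C$.

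Assign independent seeds to $M$ messages. By Shannon's random coding bound \cite{Shannon57} for the channel from $U$ to $Y_1^n$, the mean error probability is at most $\Pr[\imath_n\le\log M+\sqrt n]+e^{-\sqrt n}$. This tends to zero at every rate below $\alpha C$. Almost every seed meets the constraint with probability one, so some code has both properties.
\end{IEEEproof}

Call a law of $(X_1^m,Y_1^m)$ \emph{causal} if it has the form $\prod_i P(x_i|x_1^{i-1},y_1^{i-1})W(y_i|x_i)$.

\begin{lemma}\label{lem:conv}
Suppose the constraint forces each successive block of $m$ inputs to lie in a set $\mathcal A\subseteq\cX^m$. Then the constrained capacity is at most
\begin{equation}\label{eq:conv}
C-\frac1m\min\Bigl\{D(P_{Y_1^m}\|Q^m)+\sum_{i=1}^m\E[\sigma(X_i)]\Bigr\},
\end{equation}
where the minimum is over causal laws with $X_1^m\in\mathcal A$ almost surely, and is attained. Without feedback, it may be restricted to laws $P(x_1^m)W^m(y_1^m|x_1^m)$.
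\end{lemma}
\begin{IEEEproof}
For a code of length $n$, the mutual information between the message and the output is
\[
H(Y_1^n)-\sum_iH(Y_i|X_i)=nC-\sum_i\E[\sigma(X_i)]-D(P_{Y_1^n}\|Q^n).
\]
Divergence from a product measure is at least the sum of the divergences of the disjoint blocks, and each block has a causal law. Fano's inequality gives \eqref{eq:conv}. The admissible laws form a compact set, on which the objective is continuous.
\end{IEEEproof}

\section{Binary-Input Channels}

\subsection{Motivation and Definition}

Let $\cX=\{0,1\}$ and $b(x)=x$, as in on-off keying. Let $(p_0,p_1)$ be the capacity-achieving input, so that $p_0\ell(0,y)+p_1\ell(1,y)=1$ for all $y$. Let $y_-$ maximize and $y_+$ minimize $\ell(0,y)$. These are the outputs that point most strongly to $0$ and to $1$, respectively. Write $a_\pm=\ell(0,y_\pm)$ and $c_\pm=\ell(1,y_\pm)$, so that $a_->1>c_-$ and $a_+<1<c_+$. Define
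\begin{equation}\label{eq:Bpm}
B_\pm=\frac{\log a_\pm}{\log a_\pm-\log c_\pm},
\end{equation}
with $B_-=0$ if $c_-=0$ and $B_+=1$ if $a_+=0$.

At capacity, a run of $n$ outputs $y_-$ must have probability $Q(y_-)^n$. An input containing more than $nB_-$ ones cannot produce that run often enough. We show that this is the only obstruction.

The seed is a point $\Theta_1$, uniform on $[0,1)$. The \emph{cyclic matching scheme} is
\begin{equation}\label{eq:scheme}
X_i=\mathbf 1\{\Theta_i<p_1\},\qquad
\Theta_{i+1}=X_i+\ell(X_i,Y_i)\,(\Theta_i-p_1).
\end{equation}
Ordinary posterior matching rescales the two subintervals according to their posterior probabilities. The rule \eqref{eq:scheme} rescales them and also exchanges their order.

\subsection{The Weight of Every Window}\label{sec:weights}

\begin{theorem}\label{th:weights}
Under \eqref{eq:scheme}, the outputs are i.i.d.\ with law $Q$. With probability one, for every $n$, the number $N$ of ones among any $n$ consecutive inputs satisfies
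\begin{equation}\label{eq:weights}
\lfloor nB_-\rfloor\le N\le\lceil nB_+\rceil .
\end{equation}
\end{theorem}
\begin{IEEEproof}
Suppose $\Theta_i$ is uniform and independent of $Y_1^{i-1}$. Then $Y_i$ has law $Q$ and is independent of the past outputs. Given $Y_i=y$, the density of $\Theta_i$ is $\ell(1,y)$ on $[0,p_1)$ and $\ell(0,y)$ on $[p_1,1)$. The update maps these intervals, with exactly these slopes, onto $[1-p_1\ell(1,y),1)$ and $[0,p_0\ell(0,y))$. The images partition $[0,1)$. Hence $\Theta_{i+1}$ is uniform and independent of $Y_1^i$, and the first claim follows by induction.

Let $y^\circ$ be $y_-$ or $y_+$, with corresponding constants $a,c,B_\circ$. If $ac=0$, the corresponding bound in \eqref{eq:weights} is trivial. Otherwise put $u(\theta)=(1-\theta)a+\theta c>0$. Since $u(p_1)=1$ and $u(x)=\ell(x,y^\circ)$ for $x\in\{0,1\}$, the update gives
\[
u(\Theta_{i+1})=\ell(X_i,y^\circ)+\ell(X_i,Y_i)\bigl(u(\Theta_i)-1\bigr).
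\]
Therefore
\begin{equation}\label{eq:key}
u(\Theta_{i+1})-\ell(X_i,y^\circ)\,u(\Theta_i)
=\bigl(\ell(X_i,Y_i)-\ell(X_i,y^\circ)\bigr)\bigl(u(\Theta_i)-1\bigr).
\end{equation}
For $y^\circ=y_-$, both factors on the right are nonpositive when $X_i=0$ and nonnegative when $X_i=1$. For $y^\circ=y_+$, all these signs are reversed. So \eqref{eq:key} is always nonnegative. Multiplying over a window that starts at time $i$ gives
\[
(a/c)^{\,nB_\circ-N}=a^{n-N}c^N\le\frac{u(\Theta_{i+n})}{u(\Theta_i)}<\frac{\max(a,c)}{\min(a,c)} .
\]
The last inequality is strict because both points lie in $[0,1)$. Thus $nB_--N<1$ and $N-nB_+<1$, which is \eqref{eq:weights}.
\end{IEEEproof}

\subsection{Which Constraints Are Free}\label{sec:free}

\begin{theorem}\label{th:binary}
Consider any binary-input channel with feedback.

(a) Let $0\le w\le w'\le L$ be integers. The constraint that every subblock of length $L$ contain between $w$ and $w'$ ones is free if and only if
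\[
w\le LB_-\quad\text{and}\quad w'\ge LB_+ .
\]
The same criterion holds for sliding windows of length $L$.

(b) The battery constraint is free if and only if
\[
E_{max}\ge\sup_{n\ge1}\bigl(nB-\lfloor nB_-\rfloor\bigr).
\]
In particular, for every $E_{max}\ge1$ it is free if and only if $B\le B_-$.
\end{theorem}
\begin{IEEEproof}
Sufficiency follows from Theorem~\ref{th:weights} and Lemma~\ref{lem:ach}.

For necessity, suppose every block of $m$ inputs must contain at least $w>mB_-$ ones. For a fixed output word, the factors $\prod_iP(x_i|x_1^{i-1},y_1^{i-1})$ of a causal law sum to one over $x_1^m$. Hence
\[
\Pr[Y_1^m=(y_-,\dots,y_-)]\le Q(y_-)^m\,a_-^{m-w}c_-^{w}<Q(y_-)^m .
\]
The minimum in \eqref{eq:conv} is therefore positive. Upper limits on the weight are handled in the same way with $y_+$. This proves (a).

If the condition in (b) fails at some $n$, then \eqref{eq:battery} forces at least $\lfloor nB_-\rfloor+1$ ones in every $n$ inputs, and the same argument applies. Finally, the supremum in (b) is at most $1$ for $B\le B_-$ and is infinite otherwise.
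\end{IEEEproof}

Thus the free subblock constraints and the free sliding-window constraints are the same, and one scheme meets all of them at once.

\section{Beyond Binary Inputs}

\subsection{The Threshold and the Exponents}\label{sec:main}

For a general DMC, we consider output windows of every composition $R$, rather than only constant runs. Let $\cJ$ be the set of distributions on $\{(x,y):x\in\cX_0,\ W(y|x)>0\}$. For $J\in\cJ$ with marginals $J_X,J_Y$ and mutual information $I(J)$, put
\begin{equation}\label{eq:Phi}
\Phi(J)=\E_J[\log\ell(X,Y)]-I(J)=D(J_Y\|Q)-D(J\|J_X\times W).
\end{equation}
The function $\Phi$ is continuous on $\cJ$, and it is concave when $J_Y$ is fixed. The condition $\Phi(J)\ge0$ says that, to exponential order, the joint composition $J$ can occur as often as $Q$ requires the output composition $J_Y$ to occur. Define
\begin{align}
\beta(R)&=\max\{\E_J[b(X)]:\ J\in\cJ,\ J_Y=R,\ \Phi(J)\ge0\},\label{eq:beta}\\
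\sB(\gamma)&=\inf_R\Bigl\{\beta(R)+\frac{D(R\|Q)}{\gamma}\Bigr\},\qquad 0<\gamma\le\infty,\label{eq:sB}\\
B^*&=\sB(\infty)=\inf_R\beta(R).\nonumber
\end{align}

\begin{lemma}\label{lem:props}
(a) The maximum in \eqref{eq:beta} is over a nonempty set, and $\beta(Q)=\bar B$. For any capacity-achieving input, $\beta(R)\ge\sum_yR(y)\E[b(X)|Y=y]$.

(b) For every $R$,
\[
\beta(R)=\inf_{\lambda>0}\ \max_{J\in\cJ:\,J_Y=R}\Bigl\{\E_J[b(X)]+\frac{\Phi(J)}{\lambda}\Bigr\}.
\]

(c) The function $\sB$ is continuous and nonincreasing, tends to $\bar B$ as $\gamma\to0$, and is strictly decreasing wherever it is below $\bar B$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:props}.
\end{IEEEproof}

\begin{theorem}\label{th:threshold}
Consider any DMC with feedback. If $B<B^*$, the battery constraint is free for all sufficiently large finite $E_{max}$, and the subblock and sliding-window constraints are free for all sufficiently large $L$. If $B>B^*$, none of them is free for any finite $E_{max}$ or $L$.
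\end{theorem}

\begin{theorem}\label{th:exponent}
Let the DMC be regular and let $B^*<B<\bar B$. Let $\gamma^*\in(0,\infty)$ be the unique solution of $\sB(\gamma^*)=B$. Then
\begin{equation}\label{eq:exp1}
\lim_{E_{max}\to\infty}-\frac{1}{E_{max}}\log\bigl(C-C_{FB}(B,E_{max})\bigr)=\gamma^* .
\end{equation}
For both the subblock and the sliding-window constraint,
\begin{equation}\label{eq:exp2}
\lim_{L\to\infty}-\frac1L\log\bigl(C-C^L_{FB}(B)\bigr)=\sup_{0<\gamma<\infty}\gamma\bigl(\sB(\gamma)-B\bigr).
\end{equation}
\end{theorem}
\begin{IEEEproof}[Proof of Theorems~\ref{th:threshold} and~\ref{th:exponent}]
Achievability rests on Proposition~\ref{prop:ach} below. The converses, and the assembly of the two halves, are in Appendix~\ref{app:converse}.
\end{IEEEproof}

Comparing Theorems~\ref{th:binary} and~\ref{th:threshold} shows that $B^*=B_-$ for binary inputs with $b(x)=x$. By Lemma~\ref{lem:props}(a), if $W$ has no zero entries and $b$ is not constant on $\cX_0$, then $B^*>\min_{x\in\cX_0}b(x)$. On every such channel, some free constraints are genuinely restrictive.

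\subsection{Codes with Adaptive Subblock Composition}\label{sec:codes}

We group channel uses into subblocks of length $T$ and write $\bx,\by$ for input and output subblocks. Let $\ell(\bx,\by)=\prod_i\ell(x_i,y_i)$. The transmitter keeps a bounded \emph{hidden level} $S$, which determines the law of the next subblock. We want the law of $S$ to be the same after every output. It is enough that every output leave the level stochastically at least as high as before, because the transmitter can then disregard the surplus.

In the next lemma, $g(\bx)$ is the net energy of a subblock. The quantity $d(\by)$ is an amount that may be borrowed when $\by$ is received.

\begin{lemma}\label{lem:level}
Let $P$ be a strictly positive distribution on $\cX_0^T$ with output law $Q^T$. Let $g$ be a real function on $\cX_0^T$, and let $d\ge0$ be a function on $\cY^T$. Suppose that for some $\lambda,\Delta>0$ and some distribution $\nu$ on $\cX_0^T$,
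\begin{align}
\sum_{\bx}P(\bx)e^{-\lambda g(\bx)}&\le\tfrac14,\label{eq:c1}\\
\sum_{\bx:\ g(\bx)+d(\by)\ge\Delta}\nu(\bx)\,\ell(\bx,\by)&\ge2e^{-\lambda\Delta}\quad\text{for all }\by.\label{eq:c2}
\end{align}
Then there are $K<\infty$ and a pair $(S,\bX)$, with $S\in[0,K]$ and $\bX\sim P$, having the following property. If $\bY$ is the channel output for $\bX$, then for every $\by$ the conditional law of $S'=S+g(\bX)+d(\bY)$ given $\bY=\by$ stochastically dominates the law of $S$.
\end{lemma}
\begin{IEEEproof}
Let $G=\max|g|$. Choose $K_0\ge G$ so large that $\eta=\frac14e^{-\lambda K_0}\le\frac12\min P$. Put $K_1=K_0+\Delta$ and $K=K_1+G$.

Draw $\bX$ together with one of two modes. The \emph{ordinary} mode and $\bX=\bx$ have probability $P(\bx)-\eta\nu(\bx)\ge P(\bx)/2$. The \emph{reserve} mode and $\bX=\bx$ have probability $\eta\nu(\bx)$. With $V$ an independent exponential variable of rate $\lambda$, set
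\[
S=\begin{cases}\bigl(\min(V,K_1)-g(\bX)\bigr)^+&\text{in the ordinary mode,}\\
\min(K_0+V,\,K)&\text{in the reserve mode.}\end{cases}
\]
Then $0\le S\le K$ and $S'\ge0$. For $t>0$, \eqref{eq:c1} gives
\[
\Pr[S\ge t]\le\sum_{\bx}P(\bx)e^{-\lambda(t+g(\bx))}+\eta e^{-\lambda(t-K_0)}\le\tfrac12e^{-\lambda t}.
\]

Conditioning on $\bY=\by$ multiplies the joint law by $\ell(\bx,\by)$. In the ordinary mode $S'\ge\min(V,K_1)$, so for $0<t\le K_1$,
\[
\Pr[S'\ge t\,|\,\by]\ge\sum_{\bx}\tfrac12P(\bx)\ell(\bx,\by)\Pr[V\ge t]=\tfrac12e^{-\lambda t}.
\]
For $K_1<t\le K$, the reserve mode and \eqref{eq:c2} give
\[
\Pr[S'\ge t\,|\,\by]\ge\eta\cdot2e^{-\lambda\Delta}\Pr[K_0+V\ge t-\Delta]=\tfrac12e^{-\lambda t}.
\]
For $t\le0$ or $t>K$, the domination is trivial.
\end{IEEEproof}

The ordinary mode alone would need an unbounded level. The rarely used reserve mode replenishes the top of the range after every output, and this is what makes a finite battery sufficient.

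\begin{proposition}\label{prop:ach}
Let $0<\gamma\le\infty$ and $B<\sB(\gamma)$, on any DMC. There are constants $A,E_0$ such that for all $E_{max}\ge E_0$,
\[
C-C_{FB}(B,E_{max})\le\begin{cases}Ae^{-\gamma E_{max}},&\gamma<\infty,\\ 0,&\gamma=\infty.\end{cases}
\]
This remains true, for any sufficiently large fixed $T$, if the receiver feeds back only the composition of each data subblock of length $T$.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:ach}.
\end{IEEEproof}

The feedback rate is thus at most $|\cY|\log(T+1)/T$. Given its composition, each transmitted subblock is uniform on a type class, as in a CSCC. What changes from one subblock to the next is the composition.

\subsection{Computing the Threshold}\label{sec:compute}

\begin{proposition}\label{prop:dual}
Let $M_{\lambda,P}(y)=\sum_{x\in\cX_0}P(x)e^{\lambda b(x)}\ell(x,y)$, where $P$ ranges over strictly positive distributions on $\cX_0$. Then, for $\gamma<\infty$,
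\begin{align*}
\sB(\gamma)&=\inf_{\lambda>0}\ \sup_P\ -\frac1\gamma\log\sum_yQ(y)\,M_{\lambda,P}(y)^{-\gamma/\lambda},\\
B^*&=\inf_{\lambda>0}\ \frac1\lambda\log\ \sup_P\ \min_y\ M_{\lambda,P}(y).
\end{align*}
\end{proposition}
\begin{IEEEproof}
In Lemma~\ref{lem:props}(b), substitute $I(J)=\inf_PD(J\|P\times R)$ and maximize over each conditional law $J(\cdot|y)$ by the Gibbs variational formula. This gives
\[
\beta(R)=\inf_{\lambda>0}\sup_P\frac1\lambda\sum_yR(y)\log M_{\lambda,P}(y).
\]
Insert this in \eqref{eq:sB}. For fixed $\lambda$, the objective is continuous, concave in $P$, and convex in $R$ on a compact simplex. The minimax theorem \cite{Sion} lets us minimize over $R$ first. The Gibbs formula then gives the first identity, and minimizing a linear function of $R$ gives the second.
\end{IEEEproof}

For each $\lambda$, the inner problem for $B^*$ is the value of an $|\cX_0|\times|\cY|$ matrix game.

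\section{Comparing with Other Regimes}\label{sec:limits}

Let $C(B)=\max\{I(X;Y):\E[b(X)]\ge B\}$ be the capacity under an average energy constraint \cite{V08}. The next result shows that both feedback and slack in this constraint are needed.

\begin{proposition}\label{prop:limits}
Suppose the rows of $W$ are linearly independent, and let $E_{max}<\infty$.

(a) If $b(x)<B$ for some $x\in\cX_0$, then the capacity under \eqref{eq:battery} without feedback is less than $C$.

(b) If $B\ge\bar B$ and $b$ is not constant on the support of the input that attains $C(B)$, then $C_{FB}(B,E_{max})<C(B)$.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:limits}.
\end{IEEEproof}

For these channels, apart from the constant-energy case excluded in (b), a finite battery with feedback can therefore attain $C(B)$ when $B<B^*$ and cannot when $B>B^*$.

\section{Numerical Results and Discussion}

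For a BSC with crossover probability $p<1/2$, \eqref{eq:Bpm} becomes
\[
B_-=1-B_+=\frac{\log\bigl(2(1-p)\bigr)}{\log\bigl((1-p)/p\bigr)} .
\]
Table~\ref{tab} lists some consequences of Theorem~\ref{th:binary}. The threshold rises with the noise and tends to $1/2$ as $p\to1/2$. On the erasure channel, an output $0$ reveals the input, so no positive lower limit on the weight is free.

\begin{table}[h]
\centering
\caption{Strongest free constraints with feedback}\label{tab}
\begin{tabular}{lcccc}
\hline
Channel & $B^*$ & Ones per 8 inputs & Ones per 16 inputs & Longest run of zeros\\
\hline
BSC, $p=0.01$ & 0.1487 & $\ge1$ & $\ge2$ & 6\\
BSC, $p=0.1$ & 0.2675 & $\ge2$ & $\ge4$ & 3\\
BSC, $p=0.25$ & 0.3691 & $\ge2$ & $\ge5$ & 2\\
BSC, $p=0.4$ & 0.4497 & $\ge3$ & $\ge7$ & 2\\
$Z$-channel, $\Pr(1\to0)=0.5$ & 0.3219 & $\ge2$ & $\ge5$ & 3\\
Erasure channel & 0 & $\ge0$ & $\ge0$ & unbounded\\
\hline
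\end{tabular}
\end{table}

As an example, take $p=0.1$, $B=1/4$ and $E_{max}=1$. By \cite[Thm.~2]{TMV16}, the longest balanced CSCC subblock that avoids outage has length $4$, and its capacity is $0.448$ bits per use. By Proposition~\ref{prop:limits}(a), no code without feedback reaches the channel capacity of $0.531$ bits with any finite battery. With feedback, the scheme \eqref{eq:scheme} reaches it with $E_{max}=1$.

On a noiseless channel, $\beta(R)=\E_R[b]$. Hence $B^*=\min_xb(x)$ and $\sB(\gamma)=-\gamma^{-1}\log\E[e^{-\gamma b(X)}]$, and \eqref{eq:exp1} reduces to the classical ruin exponent of a random walk. On a noisy channel, Lemma~\ref{lem:props}(a) and Jensen's inequality show that $\sB(\gamma)$ is at least this expression, evaluated at any capacity-achieving input.

\section{Reflections}

The price of real-time energy depends on what the decoder can infer about the battery. With feedback, the hidden part of the battery level can be controlled at no cost in rate. The function $\sB(\gamma)$ measures how much control this provides. It yields the exact point at which the price becomes positive, and the exact exponential size of the price beyond that point.

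Several questions are not settled here. Our capacity results assume feedback, and we do not determine the finite-battery capacity or its exponent without it. For nonbinary inputs, we have not resolved the boundary case $B=B^*$ or found the smallest battery that loses nothing. The converse half of Theorem~\ref{th:exponent} uses regularity. For $B\ge\bar B$, Proposition~\ref{prop:limits}(b) shows that a loss remains but does not give its size.

\appendices

\section{Proof of Lemma~\ref{lem:props}}\label{app:props}

(a) Let $P^*$ achieve capacity, and put $J(x,y)=R(y)P^*(x)\ell(x,y)$. Then $J\in\cJ$ and $J_Y=R$. Also
\[
D(J\|J_X\times W)\le D(J\|P^*\times W)=D(R\|Q),
\]
so $\Phi(J)\ge0$. This proves feasibility and the lower bound. For $R=Q$, the condition $\Phi(J)\ge0$ means $J=J_X\times W$. Since $J_X$ is supported on $\cX_0$ and has output law $Q$, it achieves capacity. Hence $\beta(Q)=\bar B$.

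(b) By definition, $\beta(R)=\max_J\inf_{t>0}\{\E_J[b]+t\Phi(J)\}$, where $J$ ranges over the compact convex set $\{J\in\cJ:J_Y=R\}$. The objective is continuous, concave in $J$ and affine in $t$. Exchange the two operations by the minimax theorem \cite{Sion}, and put $t=1/\lambda$.

(c) The map $t\mapsto\sB(1/t)$ on $[0,\infty)$ is an infimum of nondecreasing affine functions. It is therefore concave, nondecreasing and upper semicontinuous, and hence continuous. Taking $R=Q$ bounds it by $\bar B$.

Apply (a) to a capacity-achieving input of mean energy $\bar B$. For each $\epsilon>0$, this gives $\beta(R)\ge\bar B-\epsilon$ in a neighborhood of $Q$. Outside that neighborhood, $\beta\ge0$ and $D(R\|Q)$ is bounded away from zero. So the map tends to $\bar B$ as $t\to\infty$. Finally, a concave nondecreasing function is strictly increasing wherever it is below its limit. \hfill$\blacksquare$

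\section{Proof of Proposition~\ref{prop:ach}}\label{app:ach}

\emph{Parameters.} Since $B<\sB(\gamma)\le\bar B$, there is a capacity-achieving $P^*$ that is positive on $\cX_0$ and has $\E_{P^*}[b]>B$. To obtain one, mix an input of mean energy $\bar B$ with a small amount of one whose support is $\cX_0$. Choose $\epsilon>0$ such that
\[
\E_{P^*}[b]\ge B+3\epsilon,\qquad \sB(\gamma)\ge B+3\epsilon.
\]
Then choose $\lambda>0$ such that $\E_{P^*}[e^{-\lambda(b(X)-B-\epsilon)}]<1$.

For a subblock length $T$, let $P=(P^*)^T$ and $\Delta=\epsilon T$. Writing $R_\by$ for the composition of $\by$, put
\[
g(\bx)=\sum_{i=1}^T\bigl(b(x_i)-B\bigr)-\Delta,\qquad d(\by)=\frac{T}{\gamma}\,D(R_\by\|Q).
\]
In particular $d=0$ if $\gamma=\infty$. Let $\nu$ choose a composition on $\cX_0$ uniformly at random, and then a uniformly random word of that composition.

\emph{The conditions of Lemma~\ref{lem:level}.} Condition \eqref{eq:c1} holds for large $T$ by the choice of $\lambda$.

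For \eqref{eq:c2}, fix $\by$ and let $J$ attain $\beta(R_\by)$. For each $y$, round the numbers $TJ(x,y)$ up or down to integers while preserving their sum over $x$. This gives a joint composition $\hat J\in\cJ$ with $\hat J_Y=R_\by$ and $|\hat J-J|\le1/T$ entrywise. By uniform continuity,
\[
\Phi(\hat J)\ge-o(1),\qquad \E_{\hat J}[b]\ge\beta(R_\by)-o(1),
\]
uniformly in $\by$ as $T\to\infty$. Every $\bx$ whose joint composition with $\by$ is $\hat J$ therefore satisfies
\[
g(\bx)+d(\by)\ge T\bigl(\sB(\gamma)-B-\epsilon-o(1)\bigr)\ge\Delta
\]
for large $T$. By the standard counting bounds for types \cite[Ch.~2]{CK}, there are at least $(T+1)^{-|\cX||\cY|}e^{TH_{\hat J}(X|Y)}$ such words. Each has $\nu(\bx)\ge(T+1)^{-|\cX|}e^{-TH(\hat J_X)}$ and $\ell(\bx,\by)=e^{T\E_{\hat J}[\log\ell]}$. The sum in \eqref{eq:c2} is thus at least $e^{T\Phi(\hat J)-o(T)}\ge e^{-o(T)}$. This exceeds $2e^{-\lambda\epsilon T}$ for large $T$.

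If $\gamma<\infty$, the type class of $R$ has $Q^T$-probability at most $e^{-TD(R\|Q)}$. So for large $T$ we also have
\begin{equation}\label{eq:mgf}
\E_{Q^T}\bigl[e^{\gamma(d(\bY)-\Delta)}\bigr]\le(T+1)^{|\cY|}e^{-\gamma\epsilon T}\le1 .
\end{equation}
Fix such a $T$, and let $K$ and $(S,\bX)$ be given by Lemma~\ref{lem:level}. Let $\pi$ be the law of $S$.

\emph{Data subblocks.} Draw $S_1\sim\pi$. In the $j$th data subblock, draw $\bX_j$ from the conditional law of $\bX$ given $S=S_j$, send it, and observe $\bY_j$. Write $d_j=d(\bY_j)$. By stochastic domination, a randomized quantile coupling produces
\begin{equation}\label{eq:step}
S_{j+1}\le S_j+g(\bX_j)+d_j
\end{equation}
such that $S_{j+1}$ has law $\pi$ given each value of $\bY_j$. All these random choices are made from the seed. By induction, $S_j$ is independent of the earlier outputs. Hence $\bY_j$ has law $Q^T$ given those outputs.

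The objects $P$, $\nu$ and $g$ are invariant under permutations of the coordinates. So the coupling can be chosen to depend on $\bY_j$ only through its composition.

\emph{Refills.} Put $E_0=K+2TB$ and $K'=E_{max}-E_0\ge0$. Both terminals track a debt $Z_j\in[0,K']$, with $Z_1=0$. After the $j$th data subblock, let $Z_j'=(Z_j+d_j-\Delta)^+$ and $Z_{j+1}=\min(Z_j',K')$. If $Z_j'>K'$, the transmitter inserts
\[
r=\Bigl\lceil\frac{\max_\by d(\by)}{b_{\max}-B}\Bigr\rceil
\]
symbols of energy $b_{\max}$ before the next data subblock. The net energy of this refill is at least $d_j$.

Call a data subblock together with its refill, if any, a \emph{segment}. By \eqref{eq:step}, the sum of $b(X_i)-B$ over segment $j$ is at least
\[
(S_{j+1}-Z_{j+1})-(S_j-Z_j).
\]
Any run of complete segments therefore has net energy at least $-K-K'$. An interval contains at most two partial segments, and each has net energy at least $-TB$. So \eqref{eq:battery} holds with probability one.

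\emph{Rate.} If $\gamma=\infty$ there are no refills, and Lemma~\ref{lem:ach} gives rate $C$.

Otherwise, extend the i.i.d.\ sequence $(d_j)$ to all integer indices and put $\bar Z_j=\sup_{i\le j}\sum_{l=i}^j(d_l-\Delta)$. By induction, $Z_j'\le\max(0,\bar Z_j)$. By \eqref{eq:mgf} and the maximal inequality for nonnegative supermartingales, $\Pr[\bar Z_j>K']\le e^{-\gamma K'}$. The sequence $(\bar Z_j)$ is stationary and ergodic. So almost surely, the fraction of data subblocks followed by a refill has upper limit at most $e^{-\gamma K'}$. Lemma~\ref{lem:ach} gives $C-C_{FB}\le Cre^{-\gamma K'}$, which is the claim with $A=Cre^{\gamma E_0}$. \hfill$\blacksquare$

\section{Proofs of Theorems~\ref{th:threshold} and~\ref{th:exponent}}\label{app:converse}

The converses follow from a test on two consecutive output segments. The order of the segments matters.

\begin{lemma}\label{lem:test}
Let $0<\alpha<1$, and suppose $\alpha\beta(R_1)+(1-\alpha)\beta(R_2)<B'$. Put $\bar D=\alpha D(R_1\|Q)+(1-\alpha)D(R_2\|Q)$. As $m\to\infty$, uniformly over causal laws with $\sum_{i=1}^mb(X_i)\ge mB'$ almost surely,
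\[
D(P_{Y_1^m}\|Q^m)+\Pr[X_1^m\notin\cX_0^m]\ge e^{-m(\bar D+o(1))}.
\]
\end{lemma}
\begin{IEEEproof}
Choose $\beta_k>\beta(R_k)$, $k=1,2$, with $\alpha\beta_1+(1-\alpha)\beta_2<B'$. By Lemma~\ref{lem:props}(b), there are $\lambda_k>0$ such that
\begin{equation}\label{eq:lin}
\Phi(J)<\lambda_k\bigl(\beta_k-\E_J[b]\bigr)
\end{equation}
for all $J\in\cJ$ with $J_Y=R_k$. By compactness, \eqref{eq:lin} also holds whenever $J_Y$ is close enough to $R_k$. Relabel so that $\lambda_1\ge\lambda_2$.

Split the block into a first part of length $m_1=\lfloor\alpha m\rfloor$ and a second of length $m_2=m-m_1$. Let $\mathcal T_k\subseteq\cY^{m_k}$ be a type class whose composition tends to $R_k$. Put $q_k=Q^{m_k}(\mathcal T_k)$ and $q=q_1q_2=e^{-m(\bar D+o(1))}$.

We use two elementary facts. First, if an event has probability $q'$ under $Q^m$ and $tq'$ under $P_{Y_1^m}$, then
\begin{equation}\label{eq:event}
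D(P_{Y_1^m}\|Q^m)\ge q'(t\log t-t+1).
\end{equation}
The right side is at least $q'/7$ when $t\le1/2$ or $t\ge2$.

Second, under any causal law of length $n$, the joint composition $J$ has probability at most $e^{-nD(J\|J_X\times W)}$. Indeed, replacing $W$ by $J_{Y|X}$ yields another probability law, and it multiplies the probability of each pair with composition $J$ by $e^{nD(J\|J_X\times W)}$.

If $\Pr[Y_1^{m_1}\in\mathcal T_1]\ge2q_1$, we are done by \eqref{eq:event}. Assume otherwise. Let $J_1,J_2\in\cJ$ be joint compositions whose output marginals correspond to $\mathcal T_1,\mathcal T_2$. Put $\rho=2(m+1)^{|\cY|}$. By the second fact, \eqref{eq:Phi}, and the standard lower bound on $q_1$, the first part has composition $J_1$ with probability at most $\rho q_1e^{m_1\Phi(J_1)}$. This probability is also at most $2q_1$, and hence at most
\[
\rho\,q_1e^{m_1\min\{0,\Phi(J_1)\}}.
\]
Given the first part, the second has a causal law. So it has composition $J_2$ with conditional probability at most $\rho q_2e^{m_2\Phi(J_2)}$.

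Since $\lambda_2\le\lambda_1$, we have $\min\{0,\Phi(J_1)\}\le(\lambda_2/\lambda_1)\Phi(J_1)$. A pair $(J_1,J_2)$ of positive probability satisfies $m_1\E_{J_1}[b]+m_2\E_{J_2}[b]\ge mB'$. By \eqref{eq:lin}, its probability is at most
\[
\rho^2q\,\exp\bigl(\lambda_2(m_1\beta_1+m_2\beta_2-mB')\bigr),
\]
which is exponentially smaller than $q$. There are polynomially many pairs, so for large $m$,
\[
\Pr[Y_1^m\in\mathcal T_1\times\mathcal T_2,\ X_1^m\in\cX_0^m]\le q/4 .
\]
Thus either $\Pr[X_1^m\notin\cX_0^m]\ge q/4$, or $\Pr[Y_1^m\in\mathcal T_1\times\mathcal T_2]\le q/2$. In the second case, \eqref{eq:event} applies.
\end{IEEEproof}

We shall also use a comparison between the constraints. If $B'>B$, then
\begin{equation}\label{eq:compare}
\text{the battery constraint with parameters }\bigl(B',\,L(B'-B)\bigr)\text{ implies the sliding-window constraint,}
\end{equation}
which in turn implies the subblock constraint.

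\emph{Proof of Theorem~\ref{th:threshold}.} For $B<B^*$, apply Proposition~\ref{prop:ach} with $\gamma=\infty$. For the other two constraints, apply it at some $B'\in(B,B^*)$ and use \eqref{eq:compare}.

For $B>B^*$, choose $R$ and $B'$ with $\beta(R)<B'<B$. Each of the three constraints forces energy at least $mB'$ in successive blocks of length $m$, for arbitrarily large $m$. Suppose the constraint is free. Then Lemma~\ref{lem:conv} gives such a causal law with $P_{Y_1^m}=Q^m$ and $\sigma(X_i)=0$ almost surely. Each $X_i$ then has a capacity-achieving law, so $X_1^m\in\cX_0^m$ almost surely. This contradicts Lemma~\ref{lem:test} with $R_1=R_2=R$. \hfill$\blacksquare$

\emph{Proof of Theorem~\ref{th:exponent}.} By regularity, $\Pr[X_1^m\notin\cX_0^m]$ is at most a constant times $\sum_i\E[\sigma(X_i)]$. Lemmas~\ref{lem:conv} and~\ref{lem:test} therefore show that
\begin{equation}\label{eq:loss}
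\text{the rate loss is at least } e^{-m(\bar D+o(1))}
\end{equation}
whenever the constraint forces energy $mB'$ in successive blocks of length $m$.

Lemma~\ref{lem:props}(c) shows that $\gamma^*$ exists and is unique. For $\gamma<\gamma^*$ we have $B<\sB(\gamma)$. Proposition~\ref{prop:ach} then shows that the lower limit in \eqref{eq:exp1} is at least $\gamma$.

For $\gamma>\gamma^*$ we have $\sB(\gamma)<B$. So there are $R$ and $B'$ with
\[
\beta(R)<B'<B-D(R\|Q)/\gamma.
\]
The battery constraint forces energy $mB'$ in blocks of length $m=\lceil E_{max}/(B-B')\rceil$. Apply \eqref{eq:loss} with $R_1=R_2=R$. The upper limit in \eqref{eq:exp1} is then at most $D(R\|Q)/(B-B')<\gamma$. This proves \eqref{eq:exp1}.

Let $\mathcal E$ be the right side of \eqref{eq:exp2}. It is positive because $B<\bar B$. If $B<B'<\sB(\gamma)$, Proposition~\ref{prop:ach} and \eqref{eq:compare} bound the loss by $Ae^{-\gamma(B'-B)L}$ for large $L$. So the lower limit in \eqref{eq:exp2} is at least $\mathcal E$.

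For the converse, let $\mathcal K$ be the convex hull of the points $(\beta(R),D(R\|Q))$ in the plane, and put
\[
\mathcal E'=\inf\{v:(u,v)\in\mathcal K,\ u<B\}.
\]
Every point of $\mathcal K$ lies in a triangle with vertices among the generating points. Directly below it, or coinciding with it, there is a point on an edge of that triangle. Combinations of two generating points therefore suffice in the infimum. By \eqref{eq:loss} with $m=L$ and $B'=B$, the upper limit in \eqref{eq:exp2} is at most $\mathcal E'$.

Since $B>B^*$, some point of $\mathcal K$ has $u<B$. Lagrange duality then gives a multiplier $\gamma\ge0$ such that
\[
\mathcal E'=\inf_R\bigl\{D(R\|Q)+\gamma(\beta(R)-B)\bigr\}.
\]
This equals $0$ if $\gamma=0$, and $\gamma(\sB(\gamma)-B)$ otherwise. In both cases $\mathcal E'\le\mathcal E$. \hfill$\blacksquare$

\section{Proof of Proposition~\ref{prop:limits}}\label{app:limits}

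Linear independence makes $I(X;Y)$ strictly concave in the input law, so the optimal inputs below are unique.

(a) Suppose the capacity is $C$. For every $m$, Lemma~\ref{lem:conv} gives an outage-free input law with $P_{X_1^m}W^m=Q^m$. The rows of $W^m$ are linearly independent, so $P_{X_1^m}=(P^*)^m$. This law gives positive probability to $m$ repetitions of a symbol with $b(x)<B$. For large $m$, that violates \eqref{eq:battery}.

(b) Let $P_B$ attain $C(B)$, and let $Q_B$ be its output law. Since $B\ge\bar B$, we have $\E_{P_B}[b]=B$. The Kuhn--Tucker conditions give $\kappa\ge0$ such that
\[
D\bigl(W(\cdot|x)\|Q_B\bigr)+\kappa\bigl(b(x)-B\bigr)\le C(B)\quad\text{for all }x.
\]
For an outage-free code of length $n$, the mutual information is then at most
\[
nC(B)+\kappa E_{max}-D(P_{Y_1^n}\|Q_B^n).
\]
In particular $C_{FB}\le C(B)$. Suppose equality holds. As in Lemma~\ref{lem:conv}, for every $m$ there is an outage-free causal law with $P_{Y_1^m}=Q_B^m$. By linear independence, each $X_i$ has law $P_B$. The sum $Z=\sum_{i=1}^m(b(X_i)-B)$ has mean zero and is at least $-E_{max}$. Hence $\E|Z|\le2E_{max}$.

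Choose $f$ with $\sum_yW(y|x)f(y)=b(x)$ for all $x$. Let $\tau^2=\E[(f(Y)-b(X))^2]$ under $P_B\times W$. The normalized martingale
\[
M_m=m^{-1/2}\sum_{i=1}^m\bigl(f(Y_i)-b(X_i)\bigr)
\]
has second moment $\tau^2$. It differs from $m^{-1/2}\sum_i(f(Y_i)-B)$ by $Z/\sqrt m$, which tends to zero in probability. By the central limit theorem for the i.i.d.\ outputs, $M_m$ converges in law to a centered normal variable of variance $\tau^2+\operatorname{Var}_{P_B}b(X)$. Fatou's lemma forces $\operatorname{Var}_{P_B}b(X)=0$, contrary to the hypothesis. \hfill$\blacksquare$

\end{document}
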